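\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemm}[equation]{Lemma}
\newtheorem{coro}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[equation]{Remark}

\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\R}{\mathbf R}
\newcommand{\CC}{\mathbf C}
\newcommand{\T}{\mathbb T}
\newcommand{\cB}{\mathscr B}
\newcommand{\cD}{\mathscr D}
\newcommand{\ga}{\mathfrak a}
\newcommand{\gb}{\mathfrak b}
\newcommand{\gf}{\mathfrak f}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Nm}{\mathrm N}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
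\DeclareMathOperator{\pv}{pv}

\begin{document}
\title[Shintani's method at the non-positive integers]
{Shintani's method at the non-positive integers: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Colmez's theorems on the
$L$-functions of a totally real field: the integral formula attached to a
Shintani decomposition modulo units of any signature, the vanishing and the
leading coefficient at the integers $\leq0$, and the class number formula at
$s=0$. No functional equation is used.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
Fix a totally real field $F$ of degree $n$, with unit group $U_F$, class number
$h_F$ and regulator $R_F$. Hecke~\cite{He} continued the $L$-functions of the
finite order characters of $F$ to the complex plane. Their zeros at the integers
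$\leq 0$ are usually read off from his functional equation, and so is the formula
\begin{equation}\label{classes}
\lim_{s\to0}s^{1-n}\zeta_F(s)=-\tfrac12h_FR_F .
\end{equation}
Shintani~\cite{Sh} obtained the continuation differently, by cutting a
fundamental domain for the totally positive units into simplicial cones.
Colmez~\cite{C} extended this method to units of arbitrary signature. Without
passing from $s$ to $1-s$, he deduced the zeros, an integral for the leading
coefficient, and~\eqref{classes}.

This note gives a shorter proof of these results. It uses Dirichlet's unit
theorem, the finiteness of $h_F$ and elementary analysis. The Brouwer degree
enters once, to show that decompositions exist.

\subsection{Shintani decompositions}
Embed $F$ in the algebra $\R^n$, whose standard basis is $e_1,\dots,e_n$. Write
$\Tr$ and $\Nm$ for the sum and the product of the coordinates,
$\la x,y\ra=\Tr(xy)$, and $\eps$ for the sign of a real number. Put
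$\T=(\R^*)^n$ and $\T_+=(\R_{>0})^n$.

Let $B=(f_1,\dots,f_n)$ be a $\Q$-basis of $F$, and let $y\in\R^n$ satisfy
$\la f_j,y\ra\neq0$ for all $j$. Let $\chi^0_B(\cdot,y)$ be the characteristic
function of the open cone spanned by the vectors $f_j/\la f_j,y\ra$, multiplied
by the sign of their determinant. Put
\[
\chi_B(x,y)=\lim_{t\to0^+}\chi_B^0(x+te_n,y).
\]
For a finite sum $\cB=\sum n_BB$ with $n_B\in\Z$, put $\chi_\cB=\sum n_B\chi_B$.

Let $V\subset U_F$ be a free subgroup of finite index. We call $\cB$ a
\emph{Shintani decomposition modulo $V$} if, for almost every $y\in\T$,
\begin{equation}\label{shin}
\sum_{v\in V}\chi_{v\cB}(x,y)=\eps(\Nm y)\,\one_{\T_+}(xy)
\qquad\text{for all }x\in\T .
\end{equation}
Since $\chi_{-B}=\chi_B$, where $-B=(-f_1,\dots,-f_n)$, replacing $V$ by
$\{\eps(v_n)v: v\in V\}$ changes neither this condition nor $[U_F:V]$. So we
assume, as in \cite[\S1.5.3]{C}, that $v_n>0$ for all $v\in V$.

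\subsection{Application to $L$-functions}
The data are the following:

$\bullet$ a character $\psi(y)=\prod_j\eps(y_j)^{a_j}$ of $\T$, with
$a_j\in\{0,1\}$;

$\bullet$ fractional ideals $\ga\subset\gb$, and a function $\phi:F\to\CC$ which
vanishes outside $\gb$, is periodic modulo $\ga$, and satisfies
$\phi(u\alpha)=\psi(u)\phi(\alpha)$ for $u\in U_F$.

We put $\omega(y)=\psi(y)\eps(\Nm y)$, $I_k=\{j: a_j\equiv k \bmod 2\}$, and
\[
L(\phi,\psi,s)=\sum_{\alpha\in F^*/U_F}\psi(\alpha)\phi(\alpha)|\Nm\alpha|^{-s}
\qquad(\re s>1).
\]
The next two statements are \cite[Th.~0.5 and~0.7]{C}, where $\Phi(y)$ is
written $F(\phi,\cB,y)$.

\begin{theo}\label{A}
Let $\cB$ be a Shintani decomposition modulo $V$, let $\Lambda$ be the
$\Z$-module spanned by the values of $\phi$, and put $q^\alpha=e^{-\la\alpha,y\ra}$.

{\rm(i)} There is
$\Phi\in\Lambda\big[q^\alpha,\frac1{1-q^\alpha},\ \alpha\in F^*\big]$ such that
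$\sum_{\alpha\in F}\phi(\alpha)\chi_\cB(\alpha,y)q^\alpha$ converges absolutely to
$\Phi(y)$ whenever $\chi_\cB(\cdot,y)$ is defined.

{\rm(ii)} Put $\Phi^*(y)=\Phi(y)-\phi(0)\chi_\cB(0,y)$. For almost every $y\in\T$,
\[
\sum_{v\in V}\psi(v)\Nm(v)\Phi^*(vy)=
\eps(\Nm y)\sum_{\beta\in F^*,\ \beta y\in\T_+}\phi(\beta)e^{-\la\beta,y\ra}.
\]
\end{theo}

\begin{theo}\label{B}
Assume in addition that $\Phi$ extends to a $C^\infty$ function on $\R^n$.

{\rm(i)} For $0<\re s<\frac1n$,
\[
L(\phi,\psi,s)=\frac1{[U_F:V]\,\Gamma(s)^n}
\int_{\R^n}\Phi^*(y)\,\omega(y)\,|\Nm y|^{s-1}dy .
\]

{\rm(ii)} $L(\phi,\psi,s)$ extends to an entire function.

{\rm(iii)} Let $k\geq0$ be an integer, with $k\neq0$ or $\phi(0)=0$. Then
$L(\phi,\psi,s)$ vanishes to order at least $|I_k|$ at $s=-k$, and
\[
\lim_{s\to-k}(s+k)^{-|I_k|}L(\phi,\psi,s)=\frac{2^{n-|I_k|}}{[U_F:V]}\,
\pv\!\int_{\R^{I_k}}\nabla^k\Phi(y)\prod_{j\in I_k}\frac{dy_j}{y_j}.
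\]
\end{theo}
Here $\nabla=\prod_j(-\partial/\partial y_j)$, and $\R^I$ is the subspace where
$y_j=0$ for $j\notin I$. The principal value is the limit, as $\rho\to0^+$, of the
integral over $\{|y_j|>\rho,\ j\in I\}$. For $I=\varnothing$ it is the value
at~$0$.

The third statement requires no decomposition and no smoothness. It contains
\cite[Th.~3.13]{C}, where $R_F/2$ is written $\mathrm{Reg}(U_F)$, and it
implies~\eqref{classes}.

\begin{theo}\label{Cl}
For any $\phi$, the function $L(\phi,\psi,s)$ is holomorphic on $\CC$ apart from
at most a simple pole at $s=1$, which is absent if $\phi$ has mean zero on
$\gb/\ga$. It vanishes to order at least $|I_k|$ at $s=-k$, unless $k=0$ and
$\psi=1$. In that case
\[
L(\phi,1,s)=-\tfrac12\phi(0)R_F\,s^{n-1}+O(s^n).
\]
\end{theo}

\begin{rema}
Our statements differ from the printed ones in three small ways.

(i) Formula (0.4) of \cite{C} has an extra factor $\Nm(v)$, but the proofs there
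use~\eqref{shin}. The two agree if $\Nm(V)=\{1\}$. Otherwise the version with
$\Nm(v)$ has no solution: by~\eqref{equiv} below, replacing $(x,y)$ by
$(wx,w^{-1}y)$, with $w\in V$ of norm $-1$, changes the sign of one side only.

(ii) In Theorem~\ref{B} we write $\Phi^*$ for $\Phi$ in (i); they are equal if
$\phi(0)=0$, as is assumed in \cite[\S3.1.2]{C}. We have also made explicit the
principal value and the signs in $\nabla$. For $F=\Q$ and $\phi(m)=(-1)^{m-1}$ on
$\Z$, one has $\Phi(y)=-1/(1+e^{-y})$ and $L(\phi,1,-1)=\frac14=-\Phi'(0)$, so
both the star and the signs are needed.

(iii) We do not require the minors of the bases $B$ to be non-zero.
\end{rema}

\begin{rema}
From \cite{C} we keep the summation of the geometric series, the unfolding in two
ranges of $s$, and the use of a dilation to remove $\phi(0)$. The technical steps
are replaced as follows.

(i) In \cite[\S\S2.2--2.3]{C}, the decay of $\Phi$ comes from eliminating its
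apparent poles by repeated partial fraction expansions. We leave these poles in
place. They are locally integrable on $\CC^n$, so the mean value property
bounds $\Phi$ on a tube around $\R^n$.

(ii) On this tube, one contour integral gives the continuation, the zeros and the
leading coefficient. It replaces the cut-offs and the Mellin transforms in $n$
complex variables of \cite[\S3.2.1]{C}. Likewise, Lemma~\ref{gauge} replaces the
convergence lemmas of \cite[\S1.3 and \S3.1.1]{C}.

(iii) The proof of \eqref{classes} in \cite{C} uses the smoothing of
Cassou-Nogu\`es~\cite{CN} and a duality theorem for decompositions, proved with
tempered distributions on $\CC^n$. We use summation by parts instead.
\end{rema}

\begin{rema}
After \cite{C}, the closest work is that of Hirose and Sato~\cite{HS} and
Hirose~\cite{Hi}, who already integrate Shintani's generating functions over all
the orthants. Hirose imposes conditions on each cone which make $\Phi$ a Schwartz
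function, continues the integral along Hankel contours, and obtains the zeros from
a functional equation. Such contours go back to Riemann and appear in~\cite{Sh}.

Our proof of Theorem~\ref{Cl} is the first half of the argument of Hecke and
Tate~\cite{Ta}, with Poisson's formula replaced by an estimate for smoothed sums;
for $F=\Q$, compare~\cite{Tao}. Our existence proof uses the triangulation
of~\cite{C88}. It adapts to arbitrary signatures the idea, due to Diaz y Diaz and
Friedman~\cite{DF}, of viewing a signed sum of cones as a degree.
\end{rema}

\subsection{What is done where}
There are three chapters.

--- Chapter 1 contains the convergence lemma and the construction of
decompositions. The latter shows that Theorems~\ref{A} and~\ref{B} apply to every
$V$, and is not used in the proofs of the three theorems.

--- Chapter 2 proves Theorem~\ref{A} and bounds $\Phi$ on a tube.

--- Chapter 3 proves Theorems~\ref{B} and~\ref{Cl}, and deduces~\eqref{classes}.

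\section{Shintani decompositions}

\subsection{Notation}
We use the sup norm on $\CC^n$. A \emph{tube} is a set
$\Omega_\delta=\{z\in\CC^n:\|\im z\|<\delta\}$. The letter $C$ denotes various
positive constants.

The function $\chi_B$ is unchanged when an $f_j$ is multiplied by an element of
$\Q^*$. For $v\in V$ we have $vf_j/\la vf_j,y\ra=v\cdot f_j/\la f_j,vy\ra$ and
$ve_n=v_ne_n$ with $v_n>0$. Hence
\begin{equation}\label{equiv}
\chi_{vB}(vx,y)=\Nm(v)\,\chi_B(x,vy).
\end{equation}

A \emph{gauge} is a finite sum $E(y)=\sum_fe^{-|\la f,y\ra|}$ with all $f\in\T$.
It decays exponentially in each variable when the others are fixed. A bounded
translation changes it by a bounded factor, and its restriction to $\R^I$ is a
gauge on $\R^I$.

\subsection{Convergence}
\begin{lemm}\label{gauge}
{\rm(i)} If $E$ is a gauge and $0<\sigma<\frac1n$, then
$\int_{\R^n}E(y)|\Nm y|^{\sigma-1}dy<\infty$.

{\rm(ii)} Let $f\in\T$. For almost every $y$, the numbers $\la f,vy\ra$, $v\in V$,
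are non-zero, and all but finitely many have absolute value $\geq1$.
\end{lemm}
\begin{proof}
(i) By rescaling the variables we may take $E(y)=e^{-|\Tr y|}$. The integral over
$\|y\|\leq1$ is finite. By symmetry it remains to treat the region
$|y_n|=\|y\|\geq1$, where
\[
|y_n|^{\sigma-1}\leq|y_n|^{-(n-1)/n}\leq\prod_{j<n}\max(1,|y_j|)^{-1/n}.
\]
Integrating first in $y_n$, we bound its contribution by
$2\big(\int_\R|t|^{\sigma-1}\max(1,|t|)^{-1/n}dt\big)^{n-1}$, which is finite.

(ii) By (i), $\int_{\T/V}\sum_ve^{-|\la f,vy\ra|}\,|\Nm y|^{\sigma-1}dy$ is finite,
so the series converges almost everywhere. The equations $\la f,vy\ra=0$ define
countably many hyperplanes.
\end{proof}

\subsection{Existence of decompositions}
If $n=1$, then $\cB=(1)$ satisfies~\eqref{shin}. Let $n\geq2$. The map
$\Log v=(\log|v_j|)_j$ identifies $V$ with a lattice in $W=\{u:\Tr u=0\}$. Orient
$A=\{p:\Tr p=1\}$ by calling a simplex $(p_1,\dots,p_n)$ positive when
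$\det(p_1,\dots,p_n)>0$. Orient $W$ by means of the diffeomorphism
\[
P_0:W\to A\cap\T_+,\qquad P_0(u)=e^u/\Tr e^u .
\]
Choose a $V$-invariant triangulation of $W$ with vertex set $\Log V$, for example
by the standard subdivision of a fundamental parallelotope into $(n-1)!$
simplices. In each orbit of maximal simplices choose one, and list its vertices in
a positive order as $\Log f_1,\dots,\Log f_n$, with $f_j\in V$. Let $\cB$ be the
sum of those tuples $(f_1,\dots,f_n)$ which are bases of $F$.

\begin{prop}
$\cB$ is a Shintani decomposition modulo $V$.
\end{prop}
\begin{proof}
Fix $y\in\T$ as in Lemma~\ref{gauge}(ii), for $f=1$. Let $P_1:W\to A$ be affine on
each simplex, with $P_1(\Log v)=vy/\Tr(vy)$. Put $P_\tau=(1-\tau)P_0+\tau P_1$ for
$0\leq\tau\leq1$.

Let $u\to\infty$ in $W$, and let $u_j$ be its smallest coordinate, so that
$u_j\to-\infty$. The vertices $\Log v$ of a simplex containing $u$ satisfy
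$|v_j|\leq Ce^{u_j}$ and, eventually, $|\Tr(vy)|\geq1$. Also $\Tr e^u\geq1$. So the
$j$-th coordinate of $P_\tau(u)$ tends to $0$, uniformly in $\tau$. Thus every
compact subset of $A\cap\T$ has compact preimage in $[0,1]\times W$, and homotopy
invariance of the degree gives
\[
\deg(P_1,p)=\deg(P_0,p)=\one_{\T_+}(p)\qquad(p\in A\cap\T).
\]

Let $x\in\T$. If $\la x,y\ra\leq0$, every term of \eqref{shin} is zero. Otherwise
put $p=xy/\la x,y\ra$. Suppose first that $\la g,x\ra\neq0$ for all $g\in F^*$.
Then $p$ is not in the image of any simplex or face whose vertices $f_j$ fail to
span $\R^n$. If $B=(f_j)$ is a basis, the image of the corresponding simplex has
vertices $f_jy/\la f_j,y\ra$. It contains $p$ exactly when $\chi^0_B(x,y)\neq0$,
and its orientation is then $\eps(\Nm y)\chi_B^0(x,y)$. Hence
\[
\eps(\Nm y)\sum_{v\in V}\chi^0_{v\cB}(x,y)=\deg(P_1,p)=\one_{\T_+}(xy).
\]
For general $x$, this applies to $x+te_n$ for all small $t>0$ outside a countable
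set. Only finitely many simplices meet the preimage of a small neighbourhood of
$p$, so we may let $t\to0^+$.
\end{proof}

\section{Shintani's method and generating series}
Let $\cB=\sum n_BB$ be any Shintani decomposition modulo $V$. The coordinates of
$e_n$ in a basis $B$ are conjugates of the elements of the dual basis, so they are
non-zero. By rescaling the $f_j$ we arrange that they are positive and that
$f_j\in\ga$. Let $S$ be the finite set of all the vectors of all the bases $B$, and
put
\[
d(y)=\min_{f\in S}|\la f,y\ra| .
\]
Fix $\delta>0$ such that $|\la f,w\ra|\leq\frac12$ whenever $f\in S$, $w\in\CC^n$
and $\|w\|\leq\delta$.

\subsection{Geometric series}
With this normalisation, for $d(y)>0$,
\begin{equation}\label{prod}
\chi_B\Big(\sum_jx_jf_j,\,y\Big)=
\eps(\det B)\prod_j\big(\one_{x_j\geq0}-\one_{\la f_j,y\ra<0}\big).
\end{equation}
For $0\leq r<1$ and either sign of $\re t\neq0$, we have the absolutely convergent
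expansion
\[
h_r(t):=\frac{e^{-rt}}{1-e^{-t}}
=\sum_{x\in r+\Z}\big(\one_{x\geq0}-\one_{\re t<0}\big)e^{-xt}.
\]
Since $\phi$ is invariant under translation by the $f_j$, it follows that for
$d(\re z)>0$ the series
$\sum_\alpha\phi(\alpha)\chi_\cB(\alpha,\re z)e^{-\la\alpha,z\ra}$ converges
absolutely to
\begin{equation}\label{Phi}
\Phi(z):=\sum_Bn_B\,\eps(\det B)\sum_r\phi\Big(\sum_jr_jf_j\Big)
\prod_jh_{r_j}(\la f_j,z\ra).
\end{equation}
Here $r$ runs over the finitely many points of $[0,1)^n$ with $\sum r_jf_j\in\gb$.
This proves Theorem~\ref{A}(i).

Suppose now that $d(y)\geq1$ and $\|w\|\leq\delta$. Then
$\chi_B(\cdot,y+\re w)=\chi_B(\cdot,y)$. If $\alpha=\sum x_jf_j$ and
$\chi_B(\alpha,y)\neq0$, then \eqref{prod} gives $x_j\la f_j,y\ra\geq0$ for all $j$,
whence
\[
\re\la\alpha,y+w\ra\geq\tfrac12\,d(y)\sum_j|x_j| .
\]
The norm $\sum|x_j|$ has a positive minimum on $\gb\smallsetminus\{0\}$. So there
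is $c>0$ such that
\begin{equation}\label{tail}
\sum_{\alpha\neq0}\big|\phi(\alpha)\chi_\cB(\alpha,y)e^{-\la\alpha,y+w\ra}\big|
\leq Ce^{-c\,d(y)}\qquad(d(y)\geq1,\ \|w\|\leq\delta).
\end{equation}
Note that $e^{-c\,d(y)}$ is at most the gauge $\sum_{f\in S}e^{-|\la cf,y\ra|}$.

\subsection{The fundamental identity}
By Lemma~\ref{gauge}, for almost every $y$ we have $d(vy)>0$ for all $v\in V$,
$d(vy)\geq1$ for all but finitely many $v$, and $\sum_ve^{-c\,d(vy)}<\infty$
(integrate over $\T/V$ as in its proof). By \eqref{tail}, the double series below
then converges absolutely. Substituting $\beta=v\alpha$ and using \eqref{equiv},
we get
\begin{align*}
\sum_{v\in V}\psi(v)\Nm(v)\Phi^*(vy)
&=\sum_{v\in V}\sum_{\alpha\neq0}\phi(v\alpha)\,\Nm(v)\chi_\cB(\alpha,vy)\,
e^{-\la v\alpha,y\ra}\\
&=\sum_{\beta\neq0}\phi(\beta)e^{-\la\beta,y\ra}\sum_{v\in V}\chi_{v\cB}(\beta,y).
\end{align*}
By \eqref{shin}, this proves Theorem~\ref{A}(ii).

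\subsection{Regularity and decay}
\begin{prop}\label{tube}
If $\Phi$ extends continuously to $\R^n$, then it is holomorphic on
$\Omega_{3\delta}$, and
\[
|\Phi(y+w)-\phi(0)\chi_\cB(0,y)|\leq Ce^{-c\,d(y)}
\qquad(d(y)>0,\ \|w\|\leq\delta).
\]
\end{prop}
\begin{proof}
On $\Omega_{3\delta}$ we have $|\im\la f,z\ra|<\pi$ for $f\in S$. By \eqref{Phi} we
can therefore write $\Phi=P/(\ell_1\cdots\ell_m)$ there, with $P$ holomorphic and
the $\ell_j$ real linear forms. Take $m$ minimal. If $m\geq1$, the hypothesis
forces $P$ to vanish at the real points of $\ker\ell_1$, hence on the convex set
$\ker\ell_1\cap\Omega_{3\delta}$. Then $\ell_1$ divides $P$, a contradiction. So
$\Phi$ is holomorphic.

For $d(y)\geq1$ the inequality follows from \eqref{tail}. For $d(y)<1$ it suffices
to show that $\Phi(z)$ is bounded for $\|\im z\|\leq\delta$. Now $\Phi(z)$ is the
mean of $\Phi$ over the polydisc with centre $z$ and radius $\delta$, and
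\[
|h_r(t)|\leq C(1+|t|^{-1})\qquad(|\im t|\leq\pi).
\]
In each term of \eqref{Phi}, take the $t_j=\la f_j,\cdot\ra$ as coordinates on
$\CC^n$. The mean of its absolute value is then at most a constant times a product
of $n$ integrals of $1+|t|^{-1}$ over discs of radius $\frac12$ in $\CC$. These
integrals are bounded independently of the centres.
\end{proof}

Let $\cD$ be the space of functions $G$ which are holomorphic on some tube and
satisfy $|G(z)|\leq CE(\re z)$ there, for some gauge $E$. It is stable under the
substitutions $z\mapsto\eta z$, $\eta\in\T$, and, by Cauchy's inequalities, under
differentiation.

\begin{coro}\label{inD}
Under the same hypothesis, $|\Phi^*|$ is bounded by a multiple of a gauge, and
$\cD$ contains the following functions:

$\bullet$ $\Phi$, if $\phi(0)=0$;

$\bullet$ $\Phi(z)-\Phi(\lambda z)$, for $\lambda>1$;

$\bullet$ $\nabla^k\Phi$, for $k\geq1$.
\end{coro}
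\begin{proof}
Apply Proposition~\ref{tube}; the set $\{d(y)>0\}$ is dense. For the second
function, use $\chi_\cB(0,\lambda y)=\chi_\cB(0,y)$. For the third, use Cauchy's
inequalities in $w$.
\end{proof}

\section{$L$-functions of totally real fields}
We write $L(s)$ for $L(\phi,\psi,s)$. In \S\S\ref{int}--\ref{cont} we assume the
hypothesis of Theorem~\ref{B}.

\subsection{An integral formula}\label{int}
Consider the $V$-invariant function
\[
\Theta(y)=\sum_{\beta\in F^*,\ \beta y\in\T_+}
\psi(\beta)\phi(\beta)e^{-\la\beta,y\ra}\qquad(y\in\T).
\]
Theorem~\ref{A}(ii), multiplied by $\omega(y)$, says that
$\Theta(y)=\sum_v(\omega\Phi^*)(vy)$ almost everywhere. Unfolding these two
expressions gives
\[
\int_{\T/V}\Theta(y)|\Nm y|^{s-1}dy=
\begin{cases}
[U_F:V]\,\Gamma(s)^nL(s)&\text{if }\re s>1,\\[1mm]
\int_{\R^n}\Phi^*(y)\omega(y)|\Nm y|^{s-1}dy&\text{if }0<\re s<\frac1n.
\end{cases}
\]
Both computations converge absolutely: the first because the Dirichlet series
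does, the second by Corollary~\ref{inD} and Lemma~\ref{gauge}. Since
$t^\sigma\leq t^{\sigma_0}+t^{\sigma_1}$ for $t>0$ and
$\sigma_0\leq\sigma\leq\sigma_1$, the left side converges and is holomorphic for all
$\re s>0$. This continues $L$ to that half-plane and proves Theorem~\ref{B}(i).

\subsection{Analytic continuation}\label{cont}
\begin{lemm}\label{mellin}
For $G\in\cD$, the function
\[
M(G,s)=\Gamma(s)^{-n}\int_{\R^n}G(y)\omega(y)|\Nm y|^{s-1}dy
\qquad(0<\re s<\tfrac1n)
\]
extends holomorphically to $\re s<\frac1n$. For every integer $k\geq0$, with
$I=I_k$,
\[
\lim_{s\to-k}(s+k)^{-|I|}M(G,s)=
2^{n-|I|}\,\pv\!\int_{\R^I}\nabla^kG(y)\prod_{j\in I}\frac{dy_j}{y_j};
\]
in particular both sides exist.
\end{lemm}
\begin{proof}
Put $H(z)=\sum_{\eta\in\{\pm1\}^n}\omega(\eta)G(\eta z)$. This function lies in
$\cD$, it is multiplied by $(-1)^{a_j+1}$ when $z_j$ changes sign, and
$\Gamma(s)^nM(G,s)=\int_{\T_+}H(y)(\Nm y)^{s-1}dy$. For small $\kappa>0$, put
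\[
J(s)=\int_{(\R+i\kappa)^n}H(z)\prod_jz_j^{s-1}\,dz\qquad(0<\arg z_j<\pi).
\]
Since $|z_j|\geq\kappa$, Lemma~\ref{gauge} shows that $J$ converges absolutely and
is holomorphic on the whole half-plane $\re s<\frac1n$. It does not depend on
$\kappa$, by Cauchy's theorem in one variable at a time. For $0<\re s<\frac1n$ we
have $|z_j^{s-1}|\leq C|\re z_j|^{\re s-1}$ uniformly in $\kappa$. So we may let
$\kappa\to0$, and the parity of $H$ gives
\begin{equation}\label{J}
J(s)=M(G,s)\prod_j\gamma_j(s),\qquad
\gamma_j(s)=\Gamma(s)\big(1+e^{i\pi(s+a_j)}\big).
\end{equation}
The last factor has only simple zeros, all at integers, so $1/\gamma_j$ is
holomorphic for $\re s<1$. This gives the continuation.

As $s\to-k$, we have
\[
\gamma_j(s)\sim\frac{(-1)^k}{k!}\cdot
\begin{cases}2/(s+k)&\text{if }j\in I,\\ -i\pi&\text{if }j\notin I.\end{cases}
\]
Put $K=\nabla^kH$. Integrating by parts $k$ times in each variable gives
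$J(-k)=\big(\frac{(-1)^k}{k!}\big)^n\int K(z)\,dz/\Nm z$. Hence, by \eqref{J},
\begin{equation}\label{lim}
\lim_{s\to-k}(s+k)^{-|I|}M(G,s)=
2^{-|I|}(-i\pi)^{|I|-n}\int_{(\R+i\kappa)^n}K(z)\frac{dz}{\Nm z}.
\end{equation}
Now
\begin{equation}\label{K}
K(z)=\sum_{\eta\in\{\pm1\}^n}\Big(\prod_{j\in I}\eta_j\Big)(\nabla^kG)(\eta z)
\end{equation}
is odd in $z_j$ for $j\in I$ and even in the other variables.

Let $g$ be even, holomorphic and exponentially decreasing in a strip around $\R$.
The integrals of $g(z)dz/z$ along $\R-i\kappa$ and $\R+i\kappa$ have sum $0$ and
difference $2\pi i\,g(0)$, so the second equals $-i\pi g(0)$. Integrating out the
even variables therefore turns the right side of \eqref{lim} into
\[
2^{-|I|}\int_{(\R+i\kappa)^I}Q(z)\,dz,\qquad
Q=K|_{\CC^I}\Big/\prod_{j\in I}z_j .
\]
By oddness, $Q$ is holomorphic on a tube in $\CC^I$ and even in each variable.
Moreover $|Q(z)|\leq CE(\re z)\prod_{j\in I}(1+|z_j|)^{-1}$ for some gauge $E$. To
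see this, write $K/z_j=\int_0^1(\partial K/\partial z_j)(\dots,\tau z_j,\dots)\,d\tau$
successively for each $j\in I$ with $|z_j|\leq1$, and recall that the derivatives of
$K$ lie in $\cD$. The bound is integrable on $\R^I$ by Lemma~\ref{gauge}. So we may
move the contour to $\R^I$, and \eqref{lim} equals $\int_{(0,\infty)^I}Q(y)\,dy$.
Finally, \eqref{K} gives
\[
\int_{(\rho,\infty)^I}Q(y)\,dy=
2^{n-|I|}\int_{y\in\R^I,\ |y_j|>\rho}\nabla^kG(y)\prod_{j\in I}\frac{dy_j}{y_j},
\]
and we let $\rho\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}, {\rm(ii)} and {\rm(iii)}]
If $\phi(0)=0$, then $\Phi\in\cD$ and $[U_F:V]L(s)=M(\Phi,s)$. Both assertions
follow from \S\ref{int} and Lemma~\ref{mellin}.

In general, let $\lambda>1$ and $G(z)=\Phi(z)-\Phi(\lambda z)$. Then $G\in\cD$ and
$G(y)=\Phi^*(y)-\Phi^*(\lambda y)$, so (i) gives
\begin{equation}\label{dil}
M(G,s)=(1-\lambda^{-ns})\,[U_F:V]\,L(s).
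\end{equation}
As $\lambda$ is arbitrary, $L$ is holomorphic on $\CC$ except perhaps for a simple
pole at $0$. But Lemma~\ref{mellin} gives $M(G,0)=0$: either $I_0\neq\varnothing$,
or $M(G,0)=2^nG(0)=0$. This proves (ii).

Let $k\geq1$. The principal value in (iii) exists, by Lemma~\ref{mellin} applied at
$s=0$ to $\nabla^k\Phi\in\cD$ and to the character $\psi\cdot(\eps\circ\Nm)^k$. The
corresponding principal value for $G$ is $1-\lambda^{nk}$ times this one. The same
non-zero factor appears in \eqref{dil} at $s=-k$, and (iii) follows.
\end{proof}

\subsection{The analytic class number formula}
\begin{proof}[Proof of Theorem~\ref{Cl}]
For $p=2,3$, the function $\phi_p(\alpha)=\phi(\alpha)-p^n\phi(\alpha/p)$ has mean
zero on $\gb/p\ga$, and
\[
\phi_p(0)=(1-p^n)\phi(0),\qquad L(\phi_p,\psi,s)=(1-p^{n(1-s)})L(s).
\]
The two factors $1-p^{n(1-s)}$ vanish only on $\re s=1$, and their only common
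zero is the simple zero $s=1$. So we may assume that $\phi$ has mean zero. It is
then a linear combination of non-trivial characters $\xi$ of $\gb/\ga$.

Take $g(x)=\prod_jg_j(x_j)$, with $g_j\in C_c^\infty(\R)$ and
$g_j(-t)=(-1)^{a_j}g_j(t)$. Put
\[
Z(s)=\prod_j\int_0^\infty g_j(t)t^{s-1}dt,\qquad
\theta(y)=\sum_{\alpha\neq0}\phi(\alpha)g(\alpha y)\quad(y\in\T_+).
\]
The group $U_F/\{\pm1\}$ acts on $\{y\in\T_+:\Nm y=1\}$ through
$u\mapsto(|u_j|)_j$. It has a relatively compact fundamental domain $D$, whose
volume for $d^*y=\prod_{j<n}dy_j/y_j$ is $R_F$. For $\re s>1$, unfolding gives
\begin{equation}\label{unf}
2Z(s)L(s)=\int_0^\infty\Big(\int_D\theta(t^{1/n}y)\,d^*y\Big)t^{s-1}dt ,
\end{equation}
and the inner integral vanishes for large $t$.

To study small $t$, fix $\xi$, choose $b\in\gb$ with $\xi(b)\neq1$, and put
$\Delta f(x)=f(x)-f(x-b)$. Let $f(x)=g(\rho xy)$, with $0<\rho\leq1$ and $y\in D$.
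Summing by parts $m$ times gives, uniformly in $y$,
\[
(1-\xi(b))^m\sum_{\alpha\in\gb}\xi(\alpha)f(\alpha)
=\sum_{\alpha\in\gb}\xi(\alpha)\Delta^mf(\alpha)=O(\rho^{m-n}),
\]
because the second sum has $O(\rho^{-n})$ non-zero terms, each $O(\rho^m)$. The
term $\alpha=0$ is missing from $\theta$, so
$\theta(t^{1/n}y)+\phi(0)g(0)$ tends to $0$ faster than any power of $t$ as
$t\to0$. Thus \eqref{unf} becomes
\begin{equation}\label{pole}
2Z(s)L(s)=-\frac{\phi(0)g(0)R_F}{s}+(\text{an entire function}).
\end{equation}

It remains to choose $g$. Given $s_0\in\CC$, take for the $g_j$ bump functions
supported so close to $\pm1$ that $Z(s_0)\neq0$. Then $Z$ is entire and $g(0)=0$, so
$L$ is meromorphic on $\CC$ and holomorphic at $s_0$. Hence $L$ is entire.

If $s_0=-k$, keep these $g_j$ for $j\notin I_k$, and take $g_j(t)=t^k$ near $0$ for
$j\in I_k$. For $j\in I_k$, the $j$-th factor of $Z$ is $1/(s+k)$ plus an entire
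function. So $Z$ has a pole of order exactly $|I_k|$ at $-k$. Unless $k=0$ and
$\psi=1$, we still have $g(0)=0$, and \eqref{pole} gives the stated vanishing. If
$k=0$ and $\psi=1$, then $g(0)=1$ and $Z(s)=s^{-n}(1+O(s))$, and \eqref{pole} gives
the stated expansion.
\end{proof}

We deduce \cite[Th.~3.18]{C}.

\begin{coro}
Let $\chi$ be a Hecke character of $F$ of finite order, with finite conductor $\gf$
and component $\psi$ at infinity.

{\rm(i)} $L(\chi,s)$ is holomorphic on $\CC$, except for at most a simple pole at
$s=1$ when $\gf=(1)$.

{\rm(ii)} If $\chi\neq1$ or $k\neq0$, it vanishes to order at least $|I_k|$ at
$s=-k$.

{\rm(iii)} Formula \eqref{classes} holds.
\end{coro}
\begin{proof}
Let $\mathfrak c$ run over integral ideals prime to $\gf$ which represent the ideal
classes. Writing the integral ideals in the class of $\mathfrak c$ as
$\alpha\mathfrak c$, we get
\[
L(\chi,s)=\sum_{\mathfrak c}\chi(\mathfrak c)(\Nm\mathfrak c)^{-s}
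L(\phi_{\mathfrak c},\psi,s).
\]
Here $\phi_{\mathfrak c}$ is supported on $\mathfrak c^{-1}$ and periodic modulo
$\gf\mathfrak c^{-1}$. For $\alpha\neq0$ in $\mathfrak c^{-1}$, it equals
$\psi(\alpha)\chi((\alpha))$ if $\alpha$ is prime to $\gf$, and $0$ otherwise. If
$\gf\neq(1)$, it has mean zero and vanishes at $0$. If $\gf=(1)$, it is the
characteristic function of $\mathfrak c^{-1}$.

Now apply Theorem~\ref{Cl}. The only case left is $k=0$, $\psi=1$, $\gf=(1)$. Then
$\chi$ is a character of the class group, and the coefficient of $s^{n-1}$ is
$-\frac12R_F\sum_{\mathfrak c}\chi(\mathfrak c)$. This is $0$ if $\chi\neq1$, and
$-\frac12h_FR_F$ if $\chi=1$.
\end{proof}

\end{document}
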